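\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quasiphantom categories and finite dimensionality]{Quasiphantom
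  categories and finite dimensionality of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fakhruddin conjectured that an admissible subcategory with zero
  Hochschild homology has a torsion Grothendieck group. We prove that
  this is equivalent to the Kimura--O'Sullivan conjecture for
  admissible subcategories without odd Hochschild homology. We also
  prove that it implies the finite dimensionality of the Chow motives
  of all smooth complex projective surfaces and hypersurfaces, and the
  Schur finiteness of all complex motives. The main step is to realise
  exterior powers of motives, up to a tensor factor, by admissible
  subcategories.
\end{abstract}

\maketitle

\section{Introduction}

B\"ohning, von Bothmer and Sosna found in \cite{BBS} a nonzero
admissible subcategory of the derived category of the classical
Godeaux surface whose Hochschild homology is zero. We call any
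admissible subcategory with zero Hochschild homology a
\emph{quasiphantom}, imposing no condition on $K_0$. Many examples are
now known, for instance on Burniat surfaces \cite{AO}, on fake
projective planes \cite{F} and on rational surfaces \cite{Krah}.
Gorchinskiy and Orlov \cite[Theorem 5.5]{GO} proved that, over $\C$,
an admissible subcategory with torsion $K_0$ is a quasiphantom. The
converse was conjectured by Fakhruddin \cite[Conjecture 4.2]{F}, and
was later also posed as a question by Sosna \cite[\S 5]{Sosna}.

\begin{conj} \label{conj} Let $Y$ be a smooth complex projective
  variety and $\cA \subset \Db(Y)$ an admissible subcategory. If
  $HH_\bullet(\cA) = 0$, then $K_0(\cA)_\Q = 0$.
\end{conj}

This follows from the conjecture of Kimura \cite{Kimura} and
O'Sullivan that Chow motives are finite dimensional. Fakhruddin hoped
that the categorical hypothesis would make it easier than the motivic
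conjectures, and that it would lead to Bloch's conjecture for fake
projective planes. (A proof of Bloch's conjecture for all surfaces
with $p_g=0$ has recently been announced in \cite{OAI}; we do not use
it.) The quasiphantoms just mentioned all live on surfaces with
$p_g=0$, and Conjecture \ref{conj} seems at first to say nothing
about, say, a surface of large degree in $\PP^3$. Our main result,
Theorem \ref{thm:main}, shows that it is far stronger than it looks.
It contains the following.

\begin{thmn}
  Conjecture \ref{conj} holds if and only if every admissible
  subcategory without odd Hochschild homology has a finite dimensional
  noncommutative motive. If it holds, then
  \begin{enumerate}[(a)]
  \item the Chow motive of a smooth complex projective variety $X$ is
    finite dimensional whenever $X$ is a surface, or a hypersurface in
    a projective space, or has no odd rational cohomology;
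  \item every geometric motive over $\C$ with rational coefficients is
    Schur finite.
  \end{enumerate}
\end{thmn}

Finite dimensionality is known for motives built from curves
\cite{Kimura}. As far as we know, both it and Schur finiteness are
open for a general surface of large degree in $\PP^3$. We do not
decide Conjecture \ref{conj}; the theorem determines its strength, and
shows that any proof of it would settle these problems.

The theorem comes from an unconditional construction, Theorem
\ref{thm:real}. Let a finite group $G$ act on $X$ and let $\chi$ be a
character of $G$ with values $\pm 1$. We construct an admissible
subcategory, on another variety, whose motive is the $\chi$-isotypic
part of the motive of $X$ tensored with a motive having the unit as a
direct summand. For a symmetric group acting on a power of a variety
$X$ without odd cohomology, this produces a quasiphantom whose $K_0$
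is torsion exactly when the motive of $X$ is finite dimensional.

\smallskip

The difficulty is that isotypic projectors have denominators, whereas
a semiorthogonal decomposition splits a motive integrally. We get the
denominators from the fixed locus of an involution. The
Alexeev--Orlov quasiphantom \cite{AO} on a Burniat surface is
preserved by an involution, and its equivariant category has a nonzero
motive to which only the fixed locus contributes. Combined with a
$\PP^1$-bundle, this realises the anti-invariant part of the motive of
any \'etale double cover. We reduce to such covers by means of a free
action of $G$ which is trivial on the motive. To treat irregular
surfaces we use the family of Prym varieties of a Lefschetz pencil,
and for hypersurfaces of odd dimension we use the join construction of
Shioda and Katsura \cite{SK}. The passage from hypersurfaces to
arbitrary motives in (b) is a theorem of Ayoub \cite{Ayoub}.

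\section{Motives and group actions}

\subsection{} \label{s:conv} Varieties are smooth and projective over
$\C$, but need not be connected. All motives have rational
coefficients, and $h(X)$ is the Chow motive of $X$. If a finite group
$G$ acts on a motive $M$ and $\chi\colon G \to \{\pm 1\}$ is a
character, then $M^\chi$ is the image of the projector
$|G|^{-1}\sum_g \chi(g)g$. For trivial $\chi$ we write $M^G$.

We denote by $U(\cA)$ the noncommutative Chow motive of a smooth
proper dg category $\cA$, and put $U(X) = U(\Db(X))$. For an
admissible subcategory $\cA \subset \Db(X)$, this is the summand of
$U(X)$ cut out by the class in $K_0(X \times X)_\Q$ of the kernel of
the projection functor. We use the following standard facts; see
\cite{Tabuada} and \cite[\S 4]{GO}.
\begin{enumerate}[(U1)]
\item The functor $U$ takes semiorthogonal decompositions to direct
  sums and $\boxtimes$ to $\otimes$, and $\Hom(\one, U(\cA)) =
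  K_0(\cA)_\Q$.
\item Hochschild homology defines a tensor functor $HH$ from
  noncommutative Chow motives to super vector spaces. We have
  $HH(U(X)) \cong H^*(X,\C)$, compatibly with the parity and with
  automorphisms of $X$.
\item There is a faithful tensor functor from Chow motives to
  noncommutative Chow motives which takes $h(X)$ to $U(X)$, compatibly
  with automorphisms of $X$.
\end{enumerate}

A motive $M$ of either kind is \emph{finite dimensional} if $M = M^+
\oplus M^-$ with $\wedge^n M^+ = \Sym^n M^- = 0$ for some $n$. It is
\emph{Schur finite} if it is killed by some Schur functor. Finite
dimensional motives are Schur finite. They include Tate motives and
motives of curves, and are stable under direct sums, tensor products
and direct summands. A finite dimensional motive with zero cohomology,
or with zero $HH$, is zero. For all this see \cite{Kimura} and
\cite[\S 9]{AK}.

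The next lemma is an instance of the argument of Bloch and Srinivas
\cite{BS}; compare \cite[Theorem 5.5]{GO}.

\begin{lem} \label{lem:k0} If $\cA \subset \Db(Y)$ is admissible, then
  $K_0(\cA)_\Q = 0$ if and only if $U(\cA) = 0$.
\end{lem}

\begin{proof}
  One direction follows from (U1). Conversely, suppose that the
  projector $e \in K_0(Y \times Y)_\Q$ of $\cA$ acts as zero on
  $K_0(Y)_\Q$. Descend $Y$, $e$ and the relation $e \circ e = e$ to a
  countable subfield $k$ of $\C$. Any finitely generated extension $L$
  of $k$ embeds in $\C$ over $k$, and $K_0(Y_L)_\Q \to K_0(Y_\C)_\Q$
  is injective, so $e$ acts as zero on $K_0(Y_L)_\Q$.

  For each $k$-scheme $S$ of finite type, $e$ acts on $G_0(S \times
  Y_k)_\Q$, compatibly with pushforward from closed subschemes of $S$
  and restriction to open ones. By the localisation sequence, any
  class in the image of $e$ is supported over a nowhere dense closed
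  subset of $S$. Since $e$ is idempotent, induction on $\dim S$ shows
  that it acts as zero. Taking $S = Y_k$ and the class of the
  diagonal, we get $e=0$.
\end{proof}

\subsection{}
A finite subgroup of a unitary group acts on that group freely and
homologically trivially. We need a projective variety with the same
properties. It is obtained from a flag variety by a version of
Kodaira's logarithmic transformation.

\begin{lem} \label{lem:free} For every finite group $G$ there is a
  nonempty variety $T$ with a free action of $G$ such that $G$ acts
  trivially on $h(T)$.
\end{lem}

\begin{proof}
  Embed $G$ in $\mathrm{GL}_r(\C)$ with $r \geq 2$. Let $\Phi$ be the
  variety of complete flags in $\C^r$ and let $M_1,\dots,M_r$ be the
  graded pieces of the tautological flag. Choose a $G$-linearised
  ample line bundle $H_0$ on $\Phi$ such that all the $H_i = H_0
  \otimes M_i$ are ample. If $g \in G$ fixes a point of $\Phi$ and
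  acts trivially on the fibres of $H_0,\dots,H_r$ at that point, then
  $g$ is unipotent, so $g=1$.

  For a suitable $m>0$, the $G$-invariant sections of each
  $H_i^{\otimes m}$ have no common zero, as one sees by multiplying
  together the translates of a section of a very ample power of $H_i$.
  For each $i$ choose $\dim \Phi + 1$ general invariant sections. List
  all of them as $f_j \in H^0(\Phi, H_{i(j)}^{\otimes m})$, $1 \leq j
  \leq l$. By Bertini's theorem their divisors are smooth and meet
  transversally. Hence
  \[
  T_0 = \{ (y,s_1,\dots,s_l) \mid y \in \Phi, \ s_j \in H_{i(j)}|_y, \
  s_j^m = f_j(y) \}
  \]
  is smooth and projective. It has commuting actions of $G$ and of
  $\mu = \mu_m^l$, and $T_0/\mu = \Phi$. At most $\dim \Phi$ of the
  $f_j$ vanish at any point. So at each point of $T_0$, and for each
  $i$, some $s_j$ with $i(j)=i$ is nonzero. It follows that $G$ acts
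  freely on $T_0$.

  Embed $\mu_m$ in an elliptic curve $E$, and let $\mu$ act on $E^l$
  by translations and $G$ trivially. Then $G \times \mu$ acts freely
  on $T_0 \times E^l$, so $T = (T_0 \times E^l)/\mu$ is a variety with
  a free action of $G$. Translation by a torsion point $t$ acts
  trivially on $h(E)$, because its graph minus the diagonal is the
  pullback of the torsion class $[t]-[0]$ by the difference map.
  Therefore, $G$-equivariantly,
  \[
  h(T) = (h(T_0) \otimes h(E^l))^{\mu} = h(T_0)^\mu \otimes h(E^l) =
  h(\Phi) \otimes h(E^l) \ .
  \]
  Finally, $G$ acts trivially on $h(\Phi)$, since it acts through the
  connected rational group $\mathrm{GL}_r$.
\end{proof}

\subsection{} \label{s:orb} Let $G$ be a finite group acting on a
variety $X$, and let $\cB \subset \Db(X)$ be a $G$-stable admissible
subcategory. Put $\Gamma = G \times \langle z \rangle$, where $z$ has
order two and acts trivially on $X$. For a $\Gamma$-variety $V$, let
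\[
\cB[V] \subset \Db_\Gamma(X \times V)
\]
be the category of equivariant complexes whose underlying complex lies
in $\cB \boxtimes \Db(V)$.

Semiorthogonal decompositions of two factors induce one of their
product \cite{Kuznetsov}. By Elagin's theorem \cite{Elagin}, a
decomposition whose components are stable under a finite group induces
a decomposition of the equivariant category; its components consist of
the objects whose underlying complexes lie in the given components.
In particular,
\begin{equation} \label{eq:sod}
  \Db_\Gamma(X \times V) = \langle \cB^\perp[V], \cB[V] \rangle \ .
\end{equation}

Let $\rho$ be the morphism of motives induced by forgetting the
equivariant structure. The derived restriction of an equivariant
complex to $X \times V^z$ splits into two eigenspaces for $z$. This
gives two functors $r_+$ and $r_-$, and we put $\tau = U(r_+) -
U(r_-)$.

\begin{lem} \label{lem:orb} Suppose that no element of $\Gamma$
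  outside $\langle z \rangle$ has a fixed point on $V$. Then
  \[
  (\rho,\tau) \colon U(\cB[V]) \longrightarrow (U(\cB) \otimes
  U(V))^\Gamma \oplus (U(\cB) \otimes U(V^z))^G
  \]
  is an isomorphism. It commutes with pullback by equivariant
  morphisms of such varieties. Tensoring by a $\Gamma$-linearised line
  bundle $L$ on $V$ corresponds to multiplication by $[L]$ on the
  first summand and by $\tau(L) \in K_0(V^z)$ on the second.
\end{lem}

\begin{proof}
  For $\cB = \Db(X)$ this is the decomposition of the motive of a
  global quotient due to Tabuada and Van den Bergh \cite[Theorem
  1.1]{TV}, which refines that of Vistoli \cite{Vistoli} for
  $K$-theory. Its summands are indexed by conjugacy classes of cyclic
  subgroups with a fixed point, and here only $1$ and $\langle z
  \rangle$ can occur.

  In general, the forgetful functor and $r_\pm$ take $\cB[V]$ into
  $\cB \boxtimes \Db(V)$ and $\cB \boxtimes \Db(V^z)$ respectively,
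  and similarly for $\cB^\perp$. By \eqref{eq:sod}, the isomorphism
  for $\Db(X)$ is thus the direct sum of the morphisms for $\cB$ and
  $\cB^\perp$, so both are isomorphisms. The compatibilities are clear
  from the definitions.
\end{proof}

\subsection{} \label{s:burniat} Fix a Burniat surface $\Sigma$ with
$K_\Sigma^2 = 6$. It is a $(\Z/2)^2$-cover of the del Pezzo surface of
degree $6$. The three branch divisors $\Delta_1,\Delta_2,\Delta_3$
each consist of four disjoint curves, their sum has normal crossings,
and $\Delta_i \cdot \Delta_j = 10$ for $i \neq j$. Alexeev and Orlov
\cite{AO} proved that the twelve ramification curves generate
$\Pic(\Sigma)$, and that there is a decomposition
\[
\Db(\Sigma) = \langle \cP, L_1,\dots,L_6 \rangle
\]
in which the $L_i$ are exceptional line bundles and $K_0(\cP) =
(\Z/2)^6$. By Lemma \ref{lem:k0} we have $U(\cP) = 0$, so the $L_i$
give an isomorphism
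\begin{equation} \label{eq:six}
  \one^{\oplus 6} \cong U(\Sigma) \ .
\end{equation}

Let $z$ act on $\Sigma$ as the covering involution associated with
$\Delta_1$. Its fixed locus $F$ consists of the four curves over
$\Delta_1$ and the ten isolated points over $\Delta_2 \cap \Delta_3$.
Since $z$ preserves every ramification curve, each $L_i$ has a
$z$-linearisation, which we fix, and $\cP$ is stable under $z$.

\begin{lem} \label{lem:N} The morphism $\lambda \colon \one^{\oplus 6}
  \to U(F)$ given by the classes $\tau(L_i)$ is a split injection. Its
  cokernel $N$ has $\one$ as a direct summand.
\end{lem}

\begin{proof}
  The $L_i$ embed six copies of $\Db_{\langle z \rangle}(\mathrm{pt})$
  as semiorthogonal components of $\Db_{\langle z \rangle}(\Sigma)$,
  which gives a split injection of motives. By Lemma \ref{lem:orb},
  with $G = 1$ and $X$ a point, this injection is a direct sum of two
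  morphisms, one of which is $\lambda$.

  Restriction to the isolated points is a split surjection $U(F) \to
  \one^{\oplus 10}$. Since $10 > 6$, some nonzero linear form on
  $\Q^{10}$ kills the images of all the $\tau(L_i)$. We obtain a split
  surjection $U(F) \to \one$ which factors through $N$.
\end{proof}

\section{Construction of quasiphantom categories}

\begin{thm} \label{thm:real} Let $G$ be a finite group. There is a
  noncommutative Chow motive $W$, having $\one$ as a direct summand,
  with the following property. For every $G$-variety $X$, every
  $G$-stable admissible subcategory $\cB \subset \Db(X)$ and every
  character $\chi \colon G \to \{\pm 1\}$, there are a variety $Y$ and
  an admissible subcategory $\cA \subset \Db(Y)$ such that
  \[
  U(\cA) \cong U(\cB)^\chi \otimes W \ .
  \]
  In particular, $\cA$ is a quasiphantom if and only if
  $HH(U(\cB)^\chi) = 0$, and $K_0(\cA)$ is torsion if and only if
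  $U(\cB)^\chi = 0$.
\end{thm}

\begin{proof}
  Take $T$ as in Lemma \ref{lem:free} and $N$ as in Lemma \ref{lem:N},
  and put $W = U(T) \otimes N$. Both factors have $\one$ as a direct
  summand.

  We let $\Gamma = G \times \langle z \rangle$ act on $T$ through $G$
  and on $\Sigma$ through $\langle z \rangle$. On $\PP^1$ we let it
  act by
  \[
  g(u) = u^{\chi(g)} \quad (g \in G), \qquad z(u) = -u \ .
  \]
  These actions commute. Put $V = T \times \PP^1 \times \Sigma$. All
  the components of the decomposition
  \[
  \Db(\PP^1 \times \Sigma) = \big\langle O(-1) \boxtimes \cP, \ O
  \boxtimes \cP, \ \Db(\PP^1) \boxtimes L_1, \ \dots, \ \Db(\PP^1)
  \boxtimes L_6 \big\rangle
  \]
  are $\Gamma$-stable. Taking the product with $\cB \boxtimes \Db(T)$
  and passing to equivariant objects gives a decomposition
  \begin{equation} \label{eq:big}
    \cB[V] = \langle \cA, \cA_0, \cA_1, \dots, \cA_6 \rangle \ .
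  \end{equation}
  Thus $\cA$ consists of the $\Gamma$-equivariant complexes on $X
  \times V$ whose underlying complex lies in
  \[
  \cB \boxtimes \Db(T) \boxtimes \langle O(-1) \rangle \boxtimes \cP \ .
  \]
  By the theorem of Bergh, Lunts and Schn\"urer \cite{BLS}, the dg
  category of perfect complexes on a smooth proper Deligne--Mumford
  stack over $\C$ is equivalent to an admissible subcategory of
  $\Db(Y)$ for some variety $Y$. Applying this to $[(X \times
  V)/\Gamma]$, we see that $\cA$ is admissible in some $\Db(Y)$.

  We now compute $U(\cA)$. Let $p \colon V \to T \times \Sigma$ and $q
  \colon V \to T \times \PP^1$ be the projections. The functors $p^*$
  and $L_i \otimes q^*$ induce a morphism
  \[
  \delta \colon U(\cB[T \times \Sigma]) \oplus U(\cB[T \times
  \PP^1])^{\oplus 6} \longrightarrow U(\cB[V]) \ .
  \]
  These functors are fully faithful and take values in $\langle
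  \cA_0,\dots,\cA_6 \rangle$. The functor $L_i \otimes q^*$ is an
  equivalence onto $\cA_i$, and $p^*$ maps the component of $\cB[T
  \times \Sigma]$ defined by $\cP$ equivalently onto $\cA_0$. So
  $\delta$ is a split surjection onto the summand $\bigoplus_{i=0}^6
  U(\cA_i)$, and by \eqref{eq:big} its cokernel is $U(\cA)$.

  Since $G$ acts freely on $T$, Lemma \ref{lem:orb} applies to $V$, $T
  \times \Sigma$ and $T \times \PP^1$. It identifies $\delta$ with a
  direct sum $\delta_1 \oplus \delta_z$, corresponding to $\rho$ and
  $\tau$. Put $R = U(\cB) \otimes U(T)$. By \eqref{eq:six}, the $L_i$
  give a $\Gamma$-equivariant isomorphism
  \[
  (R \otimes U(\PP^1))^{\oplus 6} \cong R \otimes U(\PP^1) \otimes
  U(\Sigma) \ .
  \]
  Taking invariants, we see that $\delta_1$ is a split surjection.

  The fixed loci of $z$ on $T \times \Sigma$, $T \times \PP^1$ and $V$
  are $T \times F$, $T \times \{0,\infty\}$ and $T \times \{0,\infty\}
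  \times F$. As a representation of $G$, the space of functions on
  $\{0,\infty\}$ is the direct sum of the constants and a copy of
  $\chi$. Hence $\delta_z$ has the form
  \[
  (R^G \otimes U(F)) \oplus (R^G \oplus R^\chi)^{\oplus 6}
  \longrightarrow (R^G \oplus R^\chi) \otimes U(F) \ .
  \]
  It is the inclusion on $R^G \otimes U(F)$, and it is $\mathrm{id}
  \otimes \lambda$ on the rest. Its cokernel is therefore $R^\chi
  \otimes N$. Since $G$ acts trivially on $U(T)$, we have $R^\chi =
  U(\cB)^\chi \otimes U(T)$. This proves that $U(\cA) \cong
  U(\cB)^\chi \otimes W$.

  The last assertions follow from (U2) and Lemma \ref{lem:k0}, because
  $\one$ is a direct summand of $W$.
\end{proof}

\begin{cor} \label{cor:wedge} Let $M = U(\cB)^\chi$ be as in Theorem
  \ref{thm:real}, and suppose that $HH(M)$ is purely even. Then there
  is a quasiphantom category $\cA_M$ such that $K_0(\cA_M)$ is torsion
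  if and only if $M$ is finite dimensional. If $\cB = \Db(X)$, this
  holds if and only if the Chow motive $h(X)^\chi$ is finite
  dimensional.
\end{cor}

\begin{proof}
  Let $n = \dim HH(M) + 1$. The wreath product $G \wr S_n$ acts on
  $X^n$ and preserves $\cB^{\boxtimes n}$. For the character
  \[
  \chi'(g_1,\dots,g_n;\sigma) = \mathrm{sgn}(\sigma) \prod_i \chi(g_i)
  \]
  we have $U(\cB^{\boxtimes n})^{\chi'} = \wedge^n M$. Let $\cA_M$ be
  the category attached to these data by Theorem \ref{thm:real}. It is
  a quasiphantom since $\wedge^n HH(M) = 0$, and $K_0(\cA_M)$ is
  torsion if and only if $\wedge^n M = 0$.

  If $\wedge^n M = 0$ then $M$ is finite dimensional. Conversely, if
  $M$ is finite dimensional then so is $\wedge^n M$, which has zero
  $HH$ and therefore vanishes. When $\cB = \Db(X)$, (U3) shows that
  $\wedge^n M = 0$ if and only if $\wedge^n (h(X)^\chi) = 0$, and the
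  same argument applies to $h(X)^\chi$.
\end{proof}

\section{Surfaces and hypersurfaces}

Corollary \ref{cor:wedge} does not apply directly to a variety with
odd cohomology. In this section we show that, for surfaces and
hypersurfaces, finite dimensionality can nevertheless be tested on a
motive to which it does apply.

\begin{prop} \label{prop:surf} Let $S$ be a connected surface. There
  are a variety $P$, a finite group $G$ acting on $P$ and a character
  $\chi \colon G \to \{\pm 1\}$ such that
  \begin{enumerate}
  \item $H^i(P,\Q)^\chi = 0$ for all odd $i$;
  \item $h(S)$ is a direct summand of a finite direct sum of Tate
    twists of $h(P)^\chi$ and of motives of curves.
  \end{enumerate}
\end{prop}

\begin{proof}
  Choose a Lefschetz pencil $(C_t)_{t \in \PP^1}$ of very ample curves
  of genus $g > q(S)$, and a base point $o$ of the pencil. Let $j
  \colon B \hookrightarrow \PP^1$ be the open set of smooth members.
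  Over $B$ we have $H^1(C_t,\Q) = H^1(S,\Q) \oplus \VV_t$, where the
  local system $\VV \neq 0$ is spanned by the vanishing cycles. These
  are conjugate up to sign, hence all nonzero, so each singular member
  is irreducible with a single node. The monodromy group of $\VV$ is
  Zariski dense in the symplectic group \cite[Th\'eor\`eme
  5.10]{Deligne}.

  Let $\pi \colon J \to \PP^1$ be the relative compactified Jacobian,
  which parametrises torsion free sheaves of rank $1$ and degree $0$
  on the $C_t$. It is projective \cite{AlK}. It is smooth because the
  pencil induces a versal deformation of each node \cite{FGS}. Duality
  of sheaves gives an involution $\iota$ of $J$ over $\PP^1$, and $A =
  \Pic^0(S)$ acts on $J$ by tensor product.

  We first check that
  \begin{equation} \label{eq:inv}
    R^i\pi_*\Q = j_*j^*R^i\pi_*\Q \quad \text{for all } i .
  \end{equation}
  Let $s \notin B$ and let $t \in B$ be close to $s$. By the local
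  invariant cycle theorem, $H^*(J_s,\Q)$ surjects onto the invariants
  of the local monodromy in $\wedge^* H^1(C_t,\Q)$. This monodromy is
  a nontrivial transvection, so the invariants have dimension $3 \cdot
  2^{2g-2}$. On the other hand, $J_s$ is the disjoint union of an
  abelian variety of dimension $g-1$ and an extension of that abelian
  variety by $\mathbb{G}_m$. Hence $\dim H^*(J_s,\Q) \leq 2^{2g-2} +
  2^{2g-1}$, and the surjection is an isomorphism. This proves
  \eqref{eq:inv}.

  The natural homomorphisms $J_t \to \Alb(S)$, $t \in B$, extend to a
  morphism $a \colon J \to \Alb(S)$, since $J$ is smooth. The
  composite $\phi \colon A \to J_t \to \Alb(S)$ is independent of $t$
  by rigidity, and is an isogeny by the hard Lefschetz theorem. We
  have $a \circ \iota = -a$ and $a(y \otimes L) = a(y) + \phi(L)$ for
  $L \in A$. As $A$ acts transitively on $\Alb(S)$, generic smoothness
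  shows that $a$ is smooth. Put
  \[
  P = a^{-1}(0), \qquad K = \ker \phi, \qquad G = K \rtimes \langle
  \iota \rangle ,
  \]
  and let $\chi$ be the character of $G$ with kernel $K$. Then $G$
  acts on the variety $P$, and $J = (P \times A)/K$ over $\PP^1$.

  Let $\cF^i = (R^i(\pi|_P)_*\Q)^K$. By the K\"unneth formula, $\cF^i$
  is a direct summand of $R^i\pi_*\Q$, so $\cF^i = j_*j^*\cF^i$ by
  \eqref{eq:inv}. For $t \in B$, the quotient $P_t/K = J_t/A$ is an
  abelian variety with first cohomology $\VV_t$, and $\iota$ acts on
  it as $-1$. Thus $\cF^i \cong j_*\wedge^i\VV$, with $\iota$ acting
  as $(-1)^i$. The $\chi$-part of the Leray spectral sequence of
  $\pi|_P$ therefore has terms
  \[
  H^k(\PP^1, j_*\wedge^i\VV), \qquad i \text{ odd}.
  \]
  For odd $i$, the monodromy has neither invariants nor coinvariants
  in $\wedge^i\VV$, because its Zariski closure contains $-1$. So only
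  $k=1$ contributes, and $k+i$ is even. This proves (1).

  For (2), choose a Poincar\'e bundle on the pullback to $P|_B$ of the
  family of smooth curves $C_t$; it exists since $o$ gives a section.
  Push a divisor of this bundle forward to $P|_B \times S$ and take
  its closure. This is a correspondence $v$ from $P$ to $S$. For any
  field $\Omega \supset \C$ and any $y \in P|_B(\Omega)$, the class
  $v_*[y] \in CH_0(S_\Omega)_\Q$ is the pushforward of the divisor
  class $y$ on the corresponding curve. Since $\iota$ changes the sign
  of $y$, and $K$ changes $y$ by torsion classes, we have $v_*[\gamma
  y] = \chi(\gamma) v_*[y]$ for all $\gamma \in G$. So if $e$ is the
  projector defining $h(P)^\chi$, then $v_*e_*[y] = v_*[y]$.

  Choose $\psi \colon \Alb(S) \to A$ such that $\phi\psi$ is
  multiplication by an integer $m > 0$. Let $\Omega = \C(S)$, let $x
  \in S(\Omega)$ be the generic point, and let $C_t$ be the member of
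  the pencil through $x$. Put $L = \psi(\alb(x-o)) \in A(\Omega)$. Then
  \[
  y = O_{C_t}(mx - mo) \otimes L^{-1}|_{C_t}
  \]
  satisfies $a(y)=0$, so it is a point of $P|_B(\Omega)$. If $C$ is a
  fixed smooth member of the pencil defined over $\C$, we get
  \[
  v_*e_*[y] = m[x] - m[o] - c_1(L) \cdot [C] \quad \text{in }
  CH_0(S_\Omega)_\Q \ .
  \]
  The last two terms are supported on $C_\Omega$. Let $u \subset S
  \times P$ be the closure of $y$. The localisation sequence gives
  \[
  m[\Delta_S] = v \circ e \circ u + Z_1 + Z_2 \quad \text{in } CH^2(S
  \times S)_\Q \ ,
  \]
  where $Z_1$ is supported on $S \times C$ and $Z_2$ on $D \times S$
  for some curve $D \subset S$. The three terms factor through Tate
  twists of $h(P)^\chi$, of $h(C)$ and of the motive of the
  normalisation of $D$. This proves (2).
\end{proof}

\begin{prop} \label{prop:hyp} Let $X \subset \PP^{n+1}$ be a smooth
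  hypersurface of degree $d \geq 3$. There is a smooth hypersurface $Z
  \subset \PP^{n+4}$ such that if $h(Z)$ is finite dimensional, then
  so is $h(X)$.
\end{prop}

\begin{proof}
  The geometry here is that of \cite{SK}. Let $X = \{f(x) = 0\}$, and
  choose a smooth plane curve $C = \{f'(y)=0\}$ of degree $d$. Then $Z
  = \{f(x) + f'(y) = 0\}$ is smooth, and it meets the two coordinate
  subspaces $\PP^{n+1}$ and $\PP^2$ in $X$ and $C$. Let $\tilde Z$ be
  the blowup of $Z$ along $X \sqcup C$. We have
  \begin{equation} \label{eq:blowup}
    h(\tilde Z) = h(Z) \oplus M_C \oplus M_X \ ,
  \end{equation}
  where $M_C$ and $M_X$ are sums of Tate twists of $h(C)$ and $h(X)$.
  The projection to $M_X$ factors through restriction to the
  exceptional divisor $E = X \times \PP^2$ over $X$.

  The blowup of $\PP^{n+4}$ along the two subspaces is a
  $\PP^1$-bundle over $\PP^{n+1} \times \PP^2$. It contains $\tilde Z$
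  as a divisor of degree $d$ on the fibres. Let $p \colon D \to X
  \times C$ be the restriction of this bundle. Then $D$ is a divisor
  in $\tilde Z$; write $i \colon D \to \tilde Z$ for the inclusion.
  The normal bundle of $D$ in the ambient bundle is trivial on the
  fibres of $p$, so its normal bundle in $\tilde Z$ has degree $-d$ on
  them. Hence $p_*i^*i_*p^* = -d$, and
  \[
  \gamma = i_*p^* \colon h(X) \otimes h(C)(-1) \longrightarrow
  h(\tilde Z)
  \]
  is a split injection.

  The divisors $D$ and $E$ meet transversally along the section $X
  \times C$ of $p$. So $\gamma$ followed by restriction to $E$ is the
  tensor product of the identity of $h(X)$ and the Gysin morphism
  $h(C)(-1) \to h(\PP^2)$. Define $h^1(C)$ using the zero-cycle
  $c_1(O_C(1))/d$. Then the Gysin morphism vanishes on $h^1(C)(-1)$.
  The restriction of $\gamma$ to $h(X) \otimes h^1(C)(-1)$ thus has no
  component in $M_X$, and by \eqref{eq:blowup} this motive is a direct
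  summand of $h(Z) \oplus M_C$.

  If $h(Z)$ is finite dimensional, it follows that $h(X) \otimes
  h^1(C)^{\otimes 2}$ is finite dimensional. Since $C$ has positive
  genus, $h^1(C)^{\otimes 2}$ has $\one(-1)$ as a direct summand, so
  $h(X)$ is finite dimensional.
\end{proof}

\section{Finite dimensionality}

\begin{thm} \label{thm:main}
  \begin{enumerate}[(a)]
  \item The following statements are equivalent.
    \begin{enumerate}[(i)]
    \item Conjecture \ref{conj} holds.
    \item For all $X$, $G$, $\cB$ and $\chi$ as in Theorem
      \ref{thm:real}, the motive $U(\cB)^\chi$ is finite dimensional
      if $HH(U(\cB)^\chi)$ is purely even.
    \item For every variety $X$ and every admissible subcategory $\cB
      \subset \Db(X)$ with $HH_i(\cB) = 0$ for all odd $i$, the motive
      $U(\cB)$ is finite dimensional.
    \end{enumerate}
  \item Assume Conjecture \ref{conj}. Then $h(X)$ is finite
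    dimensional if $X$ has no odd rational cohomology, if $X$ is a
    surface, or if $X$ is a hypersurface in a projective space.
    Moreover, every object of Voevodsky's category
    $DM_{\mathrm{gm}}(\C,\Q)$, and in particular every Chow motive
    over $\C$, is Schur finite.
  \item Assume Conjecture \ref{conj}. If the cycle class map
    $CH^*(X)_\Q \to H^*(X,\Q)$ of a variety $X$ is surjective, then it
    is an isomorphism. In particular, this applies to fake projective
    spaces of any dimension.
  \end{enumerate}
\end{thm}

\begin{proof}
  Corollary \ref{cor:wedge} shows that (i) implies (ii), and (iii) is
  the case $G=1$ of (ii). Assume (iii) and let $\cA$ be a
  quasiphantom. Then $U(\cA)$ is finite dimensional and has zero $HH$.
  So $U(\cA) = 0$ and $K_0(\cA)_\Q = 0$. This proves (a).

  Now assume Conjecture \ref{conj}. By Corollary \ref{cor:wedge},
  every Chow motive of the form $h(X)^\chi$ without odd cohomology is
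  finite dimensional. Taking $G=1$ gives the first case of (b), and
  Proposition \ref{prop:surf} gives the case of surfaces. A
  hypersurface of even dimension, or of degree at most $2$, has no odd
  cohomology. For a hypersurface of odd dimension and degree at least
  $3$, the hypersurface $Z$ of Proposition \ref{prop:hyp} has even
  dimension, so that proposition gives the remaining case.

  Ayoub \cite{Ayoub} proved, using the motivic nearby cycle functor,
  that if the motives of all smooth hypersurfaces in complex
  projective spaces are Schur finite, then so are all objects of
  $DM_{\mathrm{gm}}(\C,\Q)$. We have just verified this hypothesis, so
  (b) follows.

  In (c), choose homogeneous cycles $\alpha_i$ and $\beta_i$ whose
  classes are dual bases of $H^*(X,\Q)$. Then $\sum_i \alpha_i \times
  \beta_i$ is a projector, which gives a decomposition $h(X) = M_0
  \oplus M_1$ with $M_0$ a sum of Tate motives and $H^*(M_1) = 0$.
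  Since $X$ has no odd cohomology, $M_1$ is finite dimensional by (b).
  Hence $M_1 = 0$.
\end{proof}

\begin{rem}
  In \cite{F} the conjecture is stated over an arbitrary field of
  characteristic zero. That form is equivalent to Conjecture
  \ref{conj}. Indeed, a variety and the kernels of a semiorthogonal
  decomposition are defined over a finitely generated field, which
  embeds in $\C$. By Lemma \ref{lem:k0}, the conclusion over $\C$ says
  that the class of the kernel is torsion. Both this condition and the
  vanishing of Hochschild homology are unaffected by extension of the
  base field.
\end{rem}

\begin{rem}
  We have not shown that Conjecture \ref{conj} implies the finite
  dimensionality of every Chow motive. That statement includes the
  algebraicity of the sum of the even K\"unneth projectors of every
  variety, which our method does not address. A natural next step
  would be to extend Theorem \ref{thm:real} from the characters $\chi$
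  to all irreducible representations of the symmetric groups, since no
  exterior or symmetric power kills a super vector space whose even
  and odd parts are both nonzero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AO} V.~Alexeev and D.~Orlov, \emph{Derived categories of
    Burniat surfaces and exceptional collections}, Math. Ann. 357
  (2013), 743--759.

\bibitem{AlK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard
    scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et
    structures mono\"{\i}dales}, with an appendix by P.~O'Sullivan,
  Rend. Sem. Mat. Univ. Padova 108 (2002), 107--291.

\bibitem{Ayoub} J.~Ayoub, \emph{The motivic vanishing cycles and the
    conservation conjecture}, in Algebraic cycles and motives, Vol.~1,
  London Math. Soc. Lecture Note Ser. 343, 2007, 3--54.

\bibitem{BLS} D.~Bergh, V.~Lunts and O.~Schn\"urer, \emph{Geometricity
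    for derived categories of algebraic stacks}, Selecta Math. 22
  (2016), 2535--2568.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on
    correspondences and algebraic cycles}, Amer. J. Math. 105 (1983),
  1235--1253.

\bibitem{BBS} C.~B\"ohning, H.-C.~Graf von Bothmer and P.~Sosna,
  \emph{On the derived category of the classical Godeaux surface},
  Adv. Math. 243 (2013), 203--231.

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ.
  Math. IH\'ES 43 (1974), 273--307.

\bibitem{Elagin} A.~Elagin, \emph{Descent theory for semiorthogonal
    decompositions}, Sb. Math. 203 (2012), 645--676.

\bibitem{F} N.~Fakhruddin, \emph{Exceptional collections on
    $2$-adically uniformised fake projective planes}, arXiv:1310.3020.

\bibitem{FGS} B.~Fantechi, L.~G\"ottsche and D.~van Straten,
  \emph{Euler number of the compactified Jacobian and multiplicity of
    rational curves}, J. Algebraic Geom. 8 (1999), 115--133.

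\bibitem{GO} S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom
    categories}, Publ. Math. IH\'ES 117 (2013), 329--349.

\bibitem{Kimura} S.-I.~Kimura, \emph{Chow groups are finite
    dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem{Krah} J.~Krah, \emph{A phantom on a rational surface},
  Invent. Math. 235 (2024), 1009--1018.

\bibitem{Kuznetsov} A.~Kuznetsov, \emph{Base change for semiorthogonal
    decompositions}, Compos. Math. 147 (2011), 852--876.

\bibitem{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with
    $p_g=0$}, preprint, September 2026, github.com/openai/math.

\bibitem{SK} T.~Shioda and T.~Katsura, \emph{On Fermat varieties},
  T\^ohoku Math. J. 31 (1979), 97--115.

\bibitem{Sosna} P.~Sosna, \emph{Some remarks on phantom categories and
    motives}, arXiv:1511.07711.

\bibitem{Tabuada} G.~Tabuada, \emph{Noncommutative motives},
  University Lecture Series 63, Amer. Math. Soc., 2015.

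\bibitem{TV} G.~Tabuada and M.~Van den Bergh, \emph{Additive
    invariants of orbifolds}, Geom. Topol. 22 (2018), 3003--3048.

\bibitem{Vistoli} A.~Vistoli, \emph{Higher equivariant $K$-theory for
    finite group actions}, Duke Math. J. 63 (1991), 399--419.

\end{thebibliography}

\end{document}
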